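\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A direct proof of addition-deletion]
{A direct proof of the addition-deletion theorem for the minimal degree of logarithmic derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a self-contained proof, a few lines long, of the addition-deletion theorem of Abe, Dimca and Sticlaru for the minimal degree of a logarithmic derivation of a hyperplane arrangement. Derivations are viewed as polynomial maps with values in a second hyperplane of the arrangement, and then no correction by the Euler derivation is needed. We also reprove, with no computer and no outside result, two applications: the value of the minimal degree for line arrangements with double points and at most five triple points, and the existence of Ziegler pairs with any larger number of triple points.
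\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$ of characteristic zero, and let $S=\K[x_1,\ldots,x_\ell]$ be the ring of polynomial functions on $V=\K^\ell$. An \textbf{arrangement} $\A$ is here a nonempty finite set of linear hyperplanes in $V$, not necessarily essential. Choose an equation $\alpha_M$ for each $M\in\A$, and let $f$ be the product of these linear forms. A derivation $\theta=\sum a_i\partial_{x_i}$ has degree $k$ if all the $a_i$ are forms of degree $k$. We set
$$
D(\A)=\{\theta \mid \alpha_M \text{ divides } \theta(\alpha_M) \text{ for all } M\in\A\}
$$
and $D_0(\A)=\{\theta\in D(\A)\mid \theta(f)=0\}$. The elements of $D(\A)$ are the \textbf{logarithmic derivations}, the first example being the \textbf{Euler derivation} $\theta_E=\sum x_i\partial_{x_i}$. Those of $D_0(\A)$ are the \textbf{Jacobian relations} of $f$.

\begin{definition}
The \textbf{minimal degree} $r(\A)$ is the least degree of a nonzero homogeneous element of $D_0(\A)$. If $\ell=1$ there is no such element, and $r(\A)=\infty$.
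\end{definition}

For line arrangements in $\PP^2$, this number and the intersection lattice together decide freeness. This ties $r(\A)$ to Terao's conjecture, as explained in \cite{ADS}. The lattice alone does not determine $r(\A)$, by an example of G.~Ziegler \cite{Zi}. A.~Dimca and P.~Pokora \cite{DP} have recently shown that this failure can occur even when $r(\A)<|\A|/2$.

The basic inductive tool for computing $r(\A)$ is the \textbf{addition-deletion theorem} of T.~Abe, A.~Dimca and G.~Sticlaru \cite[Theorem 2.14]{ADS}. For $H\in\A$, consider the deletion $\A'=\A\setminus\{H\}$ and the restriction $\A^H=\{H\cap M\mid M\in\A'\}$, which is an arrangement in $H$. The theorem says that
$$
r(\A')<r(\A^H)\quad\Longrightarrow\quad r(\A)=r(\A')+1.
$$
It is used, for instance, in the classification of line arrangements with $r(\A)=3$ in \cite{BT}. Related results for plane curves are given in \cite{DIS}.

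The proof in \cite{ADS} is already short, and most of it deals with $\theta_E$. A minimal derivation is restricted to $H$, where a lemma shows it to be a multiple of the Euler derivation. This multiple is lifted to $V$ and subtracted, the difference is divided by $\alpha_H$, and the lemma is used again to get back to a Jacobian relation. The recent proof for lines by C.~Anghel and R.~Stan \cite[Lemma 2.6 and Proposition 2.9]{AS} makes the same correction, obtained there from the vanishing of a Koszul cohomology group.

In section 2 we prove the theorem without these steps, see Theorem \ref{thmAD}. We regard a derivation as a polynomial map with values in a fixed hyperplane $L\in\A$ \emph{different from} $H$. Its restriction to $H$ has values in $H\cap L$, and so is at once a map of the same kind for $\A^H$. This observation is our only new ingredient. The normalization along a hyperplane is classical \cite[Lemma 1.33]{Y}, and it is used in \cite[Proposition 2.12]{ADS} to compare $\A$ with $\A'$. The alternative between restricting and dividing is the one behind the Euler exact sequence \cite[Proposition 4.45]{OT}, on which the original proof rests.

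In section 3 we deduce the addition and deletion theorems for lines, namely \cite[Theorems 3.3 and 3.4]{ADS}, and restate them as one inequality in Corollary \ref{corD}.

Section 4 is not needed for the main theorem. It gives elementary proofs of the results of \cite{ADS} on arrangements with only double and triple points, see Theorem \ref{thmT} and Corollary \ref{corZ}. The original proofs use a theorem on nodal arrangements, a SINGULAR computation and the known values of $r$ for Ziegler's pair. We replace these by two explicit vector fields and a product of four rational numbers. We do not revisit the results of \cite{ADS} on free arrangements and on maximal Tjurina arrangements.

\section{Hyperplane arrangements}

\subsection{Preliminaries}
We identify $\theta=\sum a_i\partial_{x_i}$ with the polynomial map $(a_1,\ldots,a_\ell):V\to V$, so that $\theta(\alpha)=\alpha\circ\theta$ for every linear form $\alpha$. A polynomial is divisible by $\alpha_M$ exactly when it vanishes on $M$. Hence $\theta\in D(\A)$ if and only if $\theta$ \textbf{preserves} every $M\in\A$, that is, maps $M$ into $M$. For $L\in\A$, put
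$$
D_L(\A)=\{\text{polynomial maps } V\to L \text{ preserving every } M\in\A\}.
$$
We include the proof of the following classical fact.

\begin{lem}
\label{lemL}
For any $L\in\A$, the number $r(\A)$ is the least degree of a nonzero homogeneous element of $D_L(\A)$.
\end{lem}

\begin{proof}
Let $g$ be $f$ or $\alpha_L$. The $S$-linear map $D(\A)\to S$, $\theta\mapsto\theta(g)/g$, sends $\theta_E$ to the nonzero constant $\deg g$. So its kernel is isomorphic, as a graded module, to $D(\A)/S\theta_E$. The two kernels are $D_0(\A)$ and $D_L(\A)$.
\end{proof}

\subsection{The addition-deletion theorem}
The condition $|\A|\ge2$ below is automatic in \cite{ADS}, where $\A$ is essential and $\ell\ge2$.

\begin{thm}[Abe--Dimca--Sticlaru]
\label{thmAD}
Suppose $|\A|\geq 2$ and $H\in\A$. Write $r$, $r'$, $r''$ for the minimal degrees of $\A$, $\A'$, $\A^H$. Then $r'\le r\le r'+1$, and $r'<r''$ implies $r=r'+1$.
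\end{thm}

\begin{proof}
Pick $L\in\A'$, and compute the three minimal degrees by Lemma \ref{lemL}, using $L$ for $\A$ and $\A'$, and $H\cap L$ for $\A^H$. The inclusions
$$
\alpha_HD_L(\A')\subset D_L(\A)\subset D_L(\A')
$$
give $r'\le r\le r'+1$. Now let $r'<r''$, and take $0\ne\theta\in D_L(\A)$ of degree $r$.

If $\theta|_H\neq0$, then it is a nonzero map $H\to H\cap L$ preserving every $H\cap M$. Hence $r\ge r''>r'$.

If $\theta|_H=0$, then $\theta/\alpha_H$ is a polynomial map $V\to L$. It preserves every $M\in\A'$, because $\alpha_M$ is prime to $\alpha_H$. Hence $r-1\ge r'$.
\end{proof}

\begin{rk}
The choice $L\ne H$ is what makes the first case work. For $L=H$, which is the choice made in the proof of \cite[Theorem 2.14]{ADS}, the restriction $\theta|_H$ may be a nonzero multiple of the Euler derivation, and then it says nothing about $r''$. A nonzero multiple of the identity map of $H$ cannot have all its values in $H\cap L$.
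\end{rk}

\section{Line arrangements}

From now on $\ell=3$, and $\A$ is viewed as a set of $d$ lines in $\PP^2$. Thus $|\A^H|$ counts the intersection points of $\A$ on $H$.

\begin{thm}[Addition and deletion for lines]
\label{thmL}
Suppose $d\ge2$ and $H\in\A$. If $|\A^H|\ge r(\A')+2$, or if $|\A^H|\ge r(\A)+2$, then $r(\A)=r(\A')+1$.
\end{thm}

\begin{proof}
The members of $\A^H$ are one-dimensional subspaces of $H$. Fix one of them, say $\K e$. A homogeneous polynomial map $H\to\K e$ is $g\cdot e$ for a binary form $g$, and it preserves the other members exactly when $g$ vanishes on them. By Lemma \ref{lemL}, $r(\A^H)=|\A^H|-1$. As $r(\A')\le r(\A)$, either assumption gives $r(\A')<r(\A^H)$, and Theorem \ref{thmAD} applies.
\end{proof}

For the applications it is convenient to set
$$
\delta(\A)=d-r(\A),\qquad t_\A(H)=d-1-|\A^H|.
$$
If $\A$ has only double and triple points, then $t_\A(H)$ is the number of triple points on $H$. If all the lines of $\A$ have a common point, then $D_L(\A)$ contains a nonzero constant map, and so $\delta(\A)=d$.

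\begin{cor}
\label{corD}
For $d\ge2$ and $H\in\A$ one has
$$
\delta(\A')\le\delta(\A)\le\max\{\delta(\A'),\ t_\A(H)+2\}.
$$
\end{cor}

\begin{proof}
Either $r(\A)=r(\A')+1$ and $\delta(\A)=\delta(\A')$, or $r(\A)=r(\A')$ and $\delta(\A)=\delta(\A')+1$. In the second case Theorem \ref{thmL} gives $|\A^H|\le r(\A)+1$, which means $\delta(\A)\le t_\A(H)+2$.
\end{proof}

\section{Applications}

\subsection{Line arrangements with at most five triple points}
As in \cite{ADS}, the idea is to delete lines containing few triple points. We do all the deletions at once.

\begin{lem}
\label{lemC}
Let $\A$ have $d\ge2$ lines, $n_3$ triple points and no point of higher multiplicity, and put $\delta=\delta(\A)$.
\begin{enumerate}
\item One has $\delta\ge2$, and $\delta\ge3$ if $n_3>0$.
\item There is a nonempty $\CC\subset\A$ each of whose lines contains at least $\delta-2$ triple points of $\CC$.
\item One has $n_3\ge3\delta-8$.
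\end{enumerate}
\end{lem}

\begin{proof}
By Corollary \ref{corD}, adding a line never decreases $\delta$. Starting from two lines, or from three concurrent lines, we get (1).

For (2), let $\CC$ be a minimal subarrangement with $\delta(\CC)=\delta$. Then $|\CC|\ge2$, and $\delta(\CC\setminus\{H\})<\delta$ for all $H\in\CC$. So $\delta\le t_\CC(H)+2$ by Corollary \ref{corD}.

Claim (3) is trivial for $\delta=2$. Otherwise $\CC$ has a triple point, and each of the three lines through it contains at least $\delta-3$ others.
\end{proof}

An arrangement is of \textbf{type Q} if it consists of the six lines joining four points in general position. It is of \textbf{type B} if it consists of a line $M$ and six distinct lines $p_iq_j$, where $p_1,p_2,p_3\in M$ and $q_1,q_2\notin M$. These arrangements have four and five triple points respectively, and all their other intersection points are double.

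\begin{lem}
\label{lemQB}
Let $\CC$ have $n\le5$ triple points and no point of higher multiplicity. If each line of $\CC$ contains at least two triple points, then $\CC$ is of type Q or B.
\end{lem}

\begin{proof}
The three lines through a triple point show that $n\ge4$. If each line contains exactly two triple points, then $3n=2|\CC|$. Hence $n=4$, $|\CC|=6$, and $\CC$ is of type Q.

Otherwise some line $M$ contains three triple points $p_1,p_2,p_3$. The other two lines through $p_1$ contain two triple points $q_1,q_2\notin M$, and there are no further triple points. So for each $i$ the other two lines through $p_i$ are $p_iq_1$ and $p_iq_2$. We have now listed all the lines through the triple points, and $\CC$ is of type B.
\end{proof}

\begin{thm}
\label{thmT}
Let $\A$ have $d\ge2$ lines, $n_3\le5$ triple points and no point of higher multiplicity. Then
$$
r(\A)=\begin{cases}
d-2 & \text{if } n_3=0,\\
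d-4 & \text{if $\A$ contains an arrangement of type Q or B},\\
d-3 & \text{otherwise.}
\end{cases}
$$
\end{thm}

\begin{proof}
By Lemma \ref{lemC}, $\delta(\A)=2$ if $n_3=0$, and $\delta(\A)\in\{3,4\}$ otherwise. If $\delta(\A)=4$, then Lemmas \ref{lemC} (2) and \ref{lemQB} give a subarrangement of type Q or B. Since $\delta$ is monotone, it remains to show that $\delta\ge4$ for these two types.

Let $P(x,z)=(x-a_1z)\cdots(x-a_kz)$ with distinct $a_i\in\K$, and consider
$$
\CC_k:\ z(x-y)P(x,z)P(y,z)=0,\qquad L:\ z=0.
$$
The derivation $P(x,z)\partial_x+P(y,z)\partial_y$ lies in $D_L(\CC_k)$, so $r(\CC_k)\le k$. An arrangement of type Q becomes a $\CC_2$ when its four points are taken to be $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, $(1:1:1)$. Thus it has $\delta\ge6-2$. For type B, choose coordinates with $q_1=(1:0:0)$, $q_2=(0:1:0)$ and $M:x=y$. No $p_i$ lies on $L=q_1q_2$, so the arrangement is a $\CC_3\setminus\{L\}$, and it has $\delta\ge7-3$.
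\end{proof}

\begin{rk}
This is \cite[Theorem 4.18]{ADS}, whose arrangements $\A(2,2,3)$ and $\B$ are of types Q and B. To recover the case division used there, note first that neither type occurs if $n_3\le3$. Let $n_3\in\{4,5\}$. If no line contains exactly one triple point, then by Lemma \ref{lemQB} the lines through the triple points form an arrangement of type Q or B. The remaining lines create only double points, and $r(\A)=d-4$. If a line $H$ contains exactly one triple point, then it belongs to no subarrangement of type Q or B, and $\A\setminus\{H\}$ has $n_3-1$ triple points. Then $r(\A)=d-4$ if $n_3=5$ and $\A\setminus\{H\}$ contains an arrangement of type Q, and $r(\A)=d-3$ otherwise.
\end{rk}

\subsection{Ziegler pairs}
We work in the affine plane $z=1$, with the line $L:z=0$ at infinity. Setting $z=1$ identifies the elements of degree $k$ in $D_L(\A)$ with the polynomial vector fields of degree at most $k$ which are tangent to the affine lines of $\A$. Indices are read modulo $4$, and a line and its equation have the same name.

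Consider the rectangle with sides
$$
h_1=x-1,\quad h_2=y-2,\quad h_3=x+1,\quad h_4=y+1,
$$
and, for $c\in\{0,\frac12\}$, the inscribed quadrilateral with vertices
$$
p_1=(1,0),\quad p_2=(c,2),\quad p_3=(-1,0),\quad p_4=(0,-1)
$$
and sides $s_i=p_ip_{i+1}$. Let $\ZZ_c$ consist of the nine lines $h_i$, $s_i$ and $L$.

Exactly three of these lines pass through $p_i$, namely $s_{i-1}$, $s_i$ and $h_i$. No $s_i$ passes through a corner of the rectangle. Two opposite sides $s_i$, $s_{i+2}$ do not meet on a line $h_j$, since one of them meets $h_j$ at $p_j$. Finally, the slopes $\frac{2}{c-1},\frac{2}{c+1},-1,1$ of the $s_i$ are distinct and nonzero. So the only points of multiplicity greater than two are six triple points: the $p_i$ and the two points at infinity of the rectangle. In particular $\ZZ_0$ and $\ZZ_{1/2}$ have the same intersection lattice.

This is the lattice of Ziegler's example. Over $\mathbb C$, the next statement is a special case of the conic criterion of A.~Dimca and G.~Sticlaru \cite{DS}, which is proved through the saturation of the Jacobian ideal. See also \cite{DST} for the relation of such pairs to rigidity of frameworks. We argue directly.

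\begin{prop}
\label{propZ}
One has $r(\ZZ_0)=5$ and $r(\ZZ_{1/2})=6$.
\end{prop}

\begin{proof}
By Lemma \ref{lemC}, $r(\ZZ_c)\in\{5,6\}$.

Let $c=0$, and put $u=1-y/2$ and $w=1+y$. The affine lines are $x=\pm1$, $u=0$, $w=0$, $x=\pm u$ and $x=\pm w$. The vector field of degree $5$
$$
v=x(x^2-1)(u^2+uw+w^2-x^2)\,\partial_x+yuw(x^2+u+w+uw)\,\partial_y
$$
is visibly tangent to the first four. Since $y\,\partial_yu=u-1$, on the line $x=\pm u$ we find
$$
v(x)=\pm uw(u^2-1)(u+w)=\pm v(u).
$$
So $v$ is tangent to these two lines. The same computation holds with $u$ and $w$ exchanged. Hence $r(\ZZ_0)=5$.

Now let $c=\frac12$, so that
$$
s_1=4x+y-4,\quad s_2=4x-3y+4,\quad s_3=x+y+1,\quad s_4=x-y-1.
$$
Let $v$ be a vector field of degree at most $5$ tangent to the eight affine lines. We must show that $v=0$. At an intersection point, $v$ is tangent to two lines and therefore vanishes. Each of the eight lines contains five affine intersection points, so on each line $v$ is either zero or has five simple zeros. The linear part of $v$ at $p_i$ preserves three distinct directions, so it is a scalar $\lambda_i$.

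Parametrize $s_i$ by $p_i+\tau(p_{i+1}-p_i)$, and put $g_i=s_{i+2}h_{i+2}h_{i+3}$. The five known zeros show that, on $s_i$, the field $v$ is a constant multiple of $\tau(\tau-1)g_i\,\partial_\tau$. Differentiating at $\tau=0$ and at $\tau=1$ gives
$$
\lambda_{i+1}=-\frac{g_i(p_{i+1})}{g_i(p_i)}\,\lambda_i .
$$
Going once around the quadrilateral, we obtain
$$
\lambda_1=\frac{63}{16}\cdot\frac{16}{15}\cdot\frac{15}{32}\cdot\frac{32}{21}\,\lambda_1=3\lambda_1 .
$$
Thus all the $\lambda_i$ vanish. Each of the eight lines passes through some $p_i$, where the zero of $v$ is not simple. So $v$ vanishes on all eight lines, and $v=0$ because its degree is less than $8$.
\end{proof}

We conclude with \cite[Corollary 4.20]{ADS}, adding lines in the same way as is done there.

\begin{cor}
\label{corZ}
For line arrangements with only double and triple points, the intersection lattice determines $r(\A)$ when $n_3\le5$. For every $n_3\ge6$ and every $d\ge n_3+3$, there are two such arrangements of $d$ lines, with $n_3$ triple points and isomorphic lattices, whose minimal degrees are $d-4$ and $d-3$.
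\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thmT}. For the second, start with $\ZZ_0$ and $\ZZ_{1/2}$, which have $\delta=4$ and $\delta=3$. Add successively $n_3-6$ lines, each through one double point and no other intersection point, using corresponding double points in the two arrangements. This is possible because $\K$ is infinite and each step creates new double points. Then add $d-n_3-3$ lines, each avoiding all the intersection points. The lattices stay isomorphic. Each new line contains at most one triple point when it is added, so by Corollary \ref{corD} neither value of $\delta$ changes.
\end{proof}

\begin{thebibliography}{00}

\bibitem{ADS} T. Abe, A. Dimca, G. Sticlaru, Addition-deletion results for the minimal degree of logarithmic derivations of arrangements, arXiv:1908.06885.

\bibitem{AS} C. Anghel, R. Stan, The generic splitting type of the logarithmic bundle of an arrangement of at most sixteen lines is combinatorial, arXiv:2610.31556.

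\bibitem{BT} R. Burity, \c S. O. Toh\u aneanu, Logarithmic derivations associated to line arrangements, arXiv:2005.14367.

\bibitem{DIS} A. Dimca, G. Ilardi, G. Sticlaru, Addition-deletion results for the minimal degree of a Jacobian syzygy of a union of two curves, \textit{J. Algebra} \textbf{615} (2023), 77--102.

\bibitem{DP} A. Dimca, P. Pokora, A nine-line counterexample to a conjecture on the minimal degree of Jacobian relations, arXiv:2607.01985.

\bibitem{DS} A. Dimca, G. Sticlaru, From Pascal's Theorem to the geometry of Ziegler's line arrangements, arXiv:2312.11928.

\bibitem{DST} M. DiPasquale, J. Sidman, W. Traves, Geometric aspects of the Jacobian of a hyperplane arrangement, arXiv:2209.04929.

\bibitem{OT} P. Orlik, H. Terao, \textit{Arrangements of Hyperplanes}, Springer-Verlag, 1992.

\bibitem{Y} M. Yoshinaga, Freeness of hyperplane arrangements and related topics, \textit{Ann. Fac. Sci. Toulouse Math.} \textbf{23} (2014), 483--512.

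\bibitem{Zi} G. Ziegler, Combinatorial construction of logarithmic differential forms, \textit{Adv. Math.} \textbf{76} (1989), 116--154.

\end{thebibliography}
\end{document}
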